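\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\field}{\Bbbk}
\newcommand{\lb}{\mathcal{L}}
\newcommand{\tal}{\tilde{\alpha}}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\tPhi}{\tilde{\Phi}}
\newcommand{\tDe}{\tilde{\Delta}}
\newcommand{\tW}{\tilde{W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Projective normality in odd characteristic]{Projective normality of complete symmetric varieties in odd characteristic}
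\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complete symmetric variety, projective normality, PRV conjecture, good filtration, weight polytope}

\begin{document}

\begin{abstract}
We study the product of sections on a complete symmetric variety $X$ in characteristic $p>2$. We prove that an eigenvector of a Borel subgroup lifts through the multiplication map exactly when a Sylow $p$-subgroup of its stabilizer in the restricted Weyl group fixes a lattice point of a certain polytope. From this we determine when multiplication by a spherical line bundle is surjective, with a kernel having a good filtration, on all ample spherical line bundles. In particular the smallest ample line bundle embeds every $X$ as a projectively normal and arithmetically Cohen--Macaulay variety, for every odd $p$.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to prove projective normality theorems for complete symmetric varieties over a field of odd characteristic $p$, with no lower bound on $p$.

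Let us recall the setting. A symmetric variety of adjoint type is the quotient of an adjoint semi-simple group by the fixed subgroup of an involution. It has a wonderful completion $X$, constructed by De Concini and Procesi \cite{DP} in characteristic zero and by De Concini and Springer \cite{DS} in any characteristic different from $2$. Complete quadrics and complete collineations are the classical examples. To $X$ one attaches a restricted root system $\tPhi$, of rank $\ell$ and with Weyl group $\tW$. Its weights $\la=\sum n_i\tom_i$ define line bundles $\lb_\la$, which we call \emph{spherical}. These are all the line bundles unless $X$ is exceptional in the sense of \cite{DS}. In every case the smallest ample line bundle is $\lb_{\trho}$, where $\trho=\tom_1+\cdots+\tom_\ell$.

For $\la,\mu$ dominant, consider the multiplication
$$
m_{\la,\mu}:H^0(X,\lb_\la)\otimes H^0(X,\lb_\mu)\longrightarrow H^0(X,\lb_{\la+\mu}).
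$$
The question of its surjectivity comes from the work of Faltings \cite{F} on singularities of moduli spaces, and it motivated the generalization of the Parthasarathy--Ranga Rao--Varadarajan conjecture (PRV) given by Chiriv\`\i\ and Maffei in \cite{CM1}. In characteristic zero $m_{\la,\mu}$ is always surjective. This was proved by Kannan \cite{Ka} for the completion of a group and by Chiriv\`\i\ and Maffei \cite{CM2} in general. In small characteristic that statement is false: for complete collineations it would force the algebras of minors of a generic matrix to be normal, which they need not be (see \cite{Br}). The line bundles in these counterexamples are not ample.

We say that the pair $(\la,\mu)$ is \emph{good} if $m_{\la,\mu}$ is surjective and its kernel has a good filtration. Our first result is an exact criterion for this (Corollary \ref{ccriterion}). Write $\Om_\la$ for the saturated set of restricted weights with highest weight $\la$. Then $(\la,\mu)$ is good if and only if, for each dominant $\nu\in\Om_{\la+\mu}$, the stabilizer $\tW_\nu$ has an orbit of cardinality prime to $p$ in $\Om_\la\cap(\nu-\Om_\mu)$. It follows that all pairs are good if and only if the Dynkin diagram of $\tPhi$ has no subdiagram of type $\mathsf{A}_{p-1}$ (Corollary \ref{cnef}). This holds, for example, if $p>\ell+1$ and $p>3$.

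Our main result concerns arbitrary odd $p$. Call a dominant weight $\la=\sum n_i\tom_i$ \emph{admissible} if, for each power $q>1$ of $p$ and each subdiagram of type $\mathsf{A}_{q-1}$ with consecutive nodes $i_1,\ldots,i_{q-1}$, we have
\begin{equation}\label{eadm}
n_{i_1}+2n_{i_2}+\cdots+(q-1)n_{i_{q-1}}\equiv0\pmod q.
\end{equation}
We prove that $(\la,\mu)$ is good for all ample $\lb_\mu$ if and only if $\la$ is admissible (Theorem \ref{tmain}). The weight $\trho$ is admissible for every odd $p$. Hence $\lb_{\trho}$ and all its powers give projectively normal embeddings of every complete symmetric variety, in every odd characteristic. For any ample $\lb_\la$ the same holds for $\lb_\la^{\otimes q}$, where $q$ is the largest power of $p$ not exceeding $\ell+1$ (Corollary \ref{cnormal}).

Two things are not proved here. If \eqref{eadm} fails we produce pairs that are not good, but we do not decide whether $m_{\la,\mu}$ is nevertheless surjective when both bundles are ample. Also we do not treat the non spherical line bundles of the exceptional varieties.

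The method is to restrict eigenvectors of a Borel subgroup to a torus and to compute the image of this restriction. In characteristic zero, a comparison between multiplication on a symmetric variety and on the closure of a torus was made by Ruzzi \cite{Ru}, building on \cite{CM2}. Writing $\nu$ as a sum of two restricted weights and applying PRV to them is an idea from \cite{Ka} and \cite{CM1}. We use PRV \cite{Ku1,M1} in a version of Kumar's refined form \cite{Ku2}.

The paper has three sections. Section \ref{sprel} contains the known facts we need about $X$ and about good filtrations. In Section \ref{sprv} we compute the restriction of eigenvectors and obtain the criterion. In Section \ref{snormal} we look for fixed lattice points in weight polytopes and prove projective normality.

\section{Preliminary Results on Sections and Good Filtrations}\label{sprel}

In this section we fix the notation and state the results that will be used without proof.

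Let $\field$ be an algebraically closed field of characteristic $p>2$. Let $G$ be a simply connected semi-simple group over $\field$ and $\si$ an involution of $G$. The fixed subgroup $K$ is connected; we denote by $o$ the base point of $G/K$. Let $H$ be the fixed subgroup of $\si$ in the adjoint group $G_{\rm ad}$ and let $X$ be the wonderful completion of $G_{\rm ad}/H$.

Choose a $\si$ stable maximal torus $T$ containing a torus of largest possible dimension on which $\si$ is the inversion. Let $\Lambda$, $\Phi$ and $W$ be the weight lattice, the root system and the Weyl group, and fix a scalar product invariant under $W$ and $\si$. Choose a base $\De$ such that $\si$ sends each positive root either to itself or to a negative root. Let $U$ be the positive maximal unipotent subgroup and $B^-$ the negative Borel subgroup.

Let $E$ be the $-1$ eigenspace of $\si$ in $\Lambda\otimes\R$. The non zero vectors $\al-\si(\al)$, for $\al\in\Phi$, form the \emph{restricted root system} $\tPhi\subset E$, which may be non reduced. Those coming from $\De$ form a base $\tDe=\{\tal_1,\ldots,\tal_\ell\}$. A vector of $E$ is dominant for $\tDe$ if and only if it is dominant for $\De$. By the Dynkin diagram of $\tPhi$ we mean that of $\tDe$. We write $\tW$ for the Weyl group of $\tPhi$, $R$ for its root lattice, $\Om\subset\Lambda$ for its weight lattice and $\Om^+$ for the dominant elements of $\Om$. For $x\in E$ let $x^+$ be the dominant element of $\tW x$. We write $\nu\leq_\si\la$ if $\la-\nu\in\N\tDe$.

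The set $\Psi=\{\al\in\tPhi\mid2\al\notin\tPhi\}$ is a reduced root system with Weyl group $\tW$ and weight lattice $\Om$. Its fundamental weights $\tom_1,\ldots,\tom_\ell$ are described in Theorem 2.3 of \cite{CM1}. Their sum $\trho$ is half the sum of the positive roots of $\Psi$.

\begin{proposition}\label{prich}\emph{(\cite{V}, \cite{R})}
The orbit $B^-o$ is open in $G/K$. Every element of $\tW$ is induced by an element of $K$ that normalizes $T$.
\end{proposition}

For a dominant $\la\in\Lambda$ let $V_\la$ be the Weyl module of highest weight $\la$. Restriction to the closed orbit $G/P$ identifies $\Pic(X)$ with a sublattice of $\Lambda$, in such a way that $H^0(G/P,\lb_\la)=V_\la^*$.

\begin{proposition}\label{pds}\emph{(Sections 4 and 5 in \cite{DS}; see also \cite{CM1})}\\
\emph{1)} $\Pic(X)$ contains $\Om$, with equality if $X$ is not exceptional. For $\la\in\Om$, the bundle $\lb_\la$ is ample if and only if $\la-\trho\in\Om^+$.\\
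\emph{2)} The boundary components of $X$ are the divisors of $G$ invariant sections $s_i\in H^0(X,\lb_{\tal_i})$.\\
\emph{3)} For $\la\in\Om^+$ the restriction $H^0(X,\lb_\la)\to V_\la^*$ is surjective. Its kernel has a filtration whose quotients are the $V_\nu^*$ with $\nu\in\Om^+$ and $\nu<_\si\la$, each occurring once.\\
\emph{4)} $X$ is Frobenius split, and $H^i(X,\lb_\la)=0$ for $i>0$ and $\la\in\Om^+$.
\end{proposition}

We regard sections as functions. A multiple of any $\la\in\Om$ lies in $R$. So, by 2), $K$ acts on the fibre of $\lb_\la$ at the base point by a character of finite order, which is trivial since $K$ is connected. Pulling back to $G/K$ therefore identifies $H^0(X,\lb_\la)$ with a submodule $F_\la$ of $\field[G/K]$. The $s_i$ become non zero constants, so $F_\nu\subset F_\la$ if $\nu\leq_\si\la$, and $m_{\la,\mu}$ becomes the product of functions.

For a $G$ module $M$ and a dominant $\nu$, let $M_{(\nu)}$ be the space of $B^-$ eigenvectors of weight $-\nu$. A \emph{good filtration} is a filtration with quotients of the form $V_\nu^*$. All our modules are finite dimensional.

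\begin{proposition}\label{pgood}\emph{(\cite{M2}; Chapters II.4 and II.A in \cite{J})}\\
\emph{1)} A tensor product of modules with a good filtration has a good filtration.\\
\emph{2)} If $M\to N$ is surjective and its kernel has a good filtration, then $M_{(\nu)}\to N_{(\nu)}$ is surjective for all $\nu$.\\
\emph{3)} Fix a total order on the dominant weights refining the dominance order. Then every module $M$ with a good filtration has a functorial filtration with quotients $V_\nu^*\otimes M_{(\nu)}$.
\end{proposition}

Thus the $B^-$ eigenvectors of $F_\la$ are, up to scalars, functions $f_\nu$ of weight $-\nu$, one for each $\nu\in\Om^+$ with $\nu\leq_\si\la$. Since $B^-o$ is open we can normalize them by $f_\nu(o)=1$.

\begin{corollary}\label{cgood}
Let $\la,\mu\in\Om^+$. The pair $(\la,\mu)$ is good if and only if, for each $\nu\in\Om^+$ with $\nu\leq_\si\la+\mu$, the function $f_\nu$ is the image of an element of $(F_\la\otimes F_\mu)_{(\nu)}$.
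\end{corollary}
\begin{proof}
The condition is necessary by 2) of Proposition \ref{pgood}. If it holds, then $m_{\la,\mu}$ is surjective on each quotient of the filtrations in 3), with kernel a sum of copies of $V_\nu^*$. Hence it is surjective and its kernel has a good filtration.
\end{proof}

We end with the facts we need on Schubert varieties. For dominant $\la,\mu\in\Lambda$ let
$$
Y=G/P_\la\times G/P_\mu\subset\Pj(V_\la)\times\Pj(V_\mu)
$$
be the product of the orbits of the highest weight lines, and let $\mathcal{M}$ be the restriction of $\mathcal{O}(1,1)$. Then $H^0(Y,\mathcal{M})=V_\la^*\otimes V_\mu^*$.

\begin{proposition}\label{pschubert}\emph{(\cite{M2}, \cite{vdK}; Chapters 2--4 in \cite{BK})}
The $G$ orbit closures in $Y$ are normal. The intersection of two reduced unions of orbit closures is reduced. If $Z$ is such a union, the restriction $H^0(Y,\mathcal{M})\to H^0(Z,\mathcal{M})$ is surjective and its kernel has a good filtration.
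\end{proposition}

\section{The Eigenvectors and the PRV Conjecture}\label{sprv}

In this section we describe the restrictions to $To\times To$ of the eigenvectors in $F_\la\otimes F_\mu$, and we deduce the criterion for a pair to be good. For $\la\in\Om^+$ let $\Pi_\la$ be the convex hull of $\tW\la$, and put
$$
\Om_\la=\Pi_\la\cap(\la+R)=\{x\in\Om\mid x^+\leq_\si\la\}.
$$
We need two lemmas.

\begin{lemma}\label{lsupport}
If $f\in F_\la$, then $t\mapsto f(to)$ is a linear combination of characters $x\in\Om_\la$. For $x\in\tW\la$, the coefficient of $x$ is a fixed non zero multiple of the value of the image of $f$ in $V_\la^*$ on an extremal vector $v_x\in V_\la$ of weight $x$.
\end{lemma}
\begin{proof}
For the first claim we may assume that $f$ has weight $-x$, so that $f(to)=x(t)f(o)$, and that $f(o)\neq0$. The ratio $f/f_\la$ is a rational function on $X$. Hence $x-\la$ is a character of the adjoint torus which is trivial on its $\si$ fixed subgroup. As $p\neq2$, this gives $x-\la\in(1-\si)\Z\Phi=R$.

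Now $x^+$ is $W$ conjugate to $x$, so it is a weight of some $V_\nu$ with $\nu\leq_\si\la$. Thus $\la-x^+\in\N\De$. Applying $(1-\si)/2$ we see that the coordinates of $\la-x^+$ in the base $\tDe$ are non negative. So $x\in\Om_\la$.

Let $x\in\tW\la$. By 3) of Proposition \ref{pds}, the weight space of $F_\la$ of weight $-x$ is a line, and it maps injectively to $V_\la^*$. It is spanned by $nf_\la$ for some $n\in K$ normalizing $T$, and $(nf_\la)(o)=1$. So both linear forms in the statement are non zero on this line, and both vanish on the other weight spaces.
\end{proof}

The next lemma is the refined PRV theorem of \cite{Ku2} (see also Section 4.3 in \cite{BK}), together with control of the values at the $T$ fixed points. We give a proof because we need this precise form. We identify the $T$ fixed points of $Y$ with the pairs $(x,y)\in W\la\times W\mu$. By the Bruhat decomposition, the fixed points in any $G$ orbit form exactly one $W$ orbit.

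\begin{lemma}\label{lprv}
Let $(x,y)\in W\la\times W\mu$ and assume that $\nu=x+y$ is dominant. There is $s\in(V_\la^*\otimes V_\mu^*)_{(\nu)}$ that does not vanish at $(x,y)$, and that vanishes at every fixed point $(x',y')$ with $x'+y'=\nu$ which is not $W$ conjugate to $(x,y)$.
\end{lemma}
\begin{proof}
Let $O$ be the $G$ orbit of $(x,y)$. The stabilizer of $(x,y)$ is smooth. It is generated by $T$ and the root subgroups $U_\al$ with $(x,\al)\geq0$ and $(y,\al)\geq0$. These root subgroups fix $v_x$, $v_y$ and the highest weight vector $v_\nu\in V_\nu$. So we have a $G$ equivariant map
$$
V_\nu^*\to H^0(O,\mathcal{M}),\qquad\xi\mapsto s_\xi,\qquad s_\xi(gv_x\otimes gv_y)=\xi(gv_\nu).
$$

We claim that $s_\xi$ is regular on $\overline{O}$. By normality it is enough to check this on formal arcs with generic point in $O$. After a finite extension of $\field((t))$, such an arc is of the form $g\cdot(x,y)$ with $g\in G(\field((t)))$. Write the Iwasawa decomposition $g=h\,a(t)\,u$, with $h\in G(\field[[t]])$, $a$ a cocharacter of $T$ and $u\in U(\field((t)))$. For a vector $v$ with coordinates in $\field((t))$ let $\val(v)$ be their least valuation. The components of $uv_x$ and $uv_y$ of weights $x$ and $y$ are $v_x$ and $v_y$, while $uv_\nu=v_\nu$. Hence
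$$
\val(gv_x\otimes gv_y)\leq\langle x+y,a\rangle=\val(gv_\nu).
$$
So $s_\xi$ has no pole on the arc, as claimed.

Next we show that $s_\xi$ vanishes on $\overline{O}\setminus O$. The fibre of $\overline{O}$ over the base point of $G/P_\la$ is a Schubert variety. Let $(\la,y_0)$ be the fixed point in its open cell, and let $(\la,y_1)$ be a fixed point in $\overline{O}\setminus O$. By the definition of the Bruhat order, $y_1$ is obtained from $y_0$ by reflections, each of which adds a positive multiple of a positive root. These roots are not all orthogonal to $\la$, since the two points are not $W$ conjugate. Hence $|\la+y_1|>|\la+y_0|=|\nu|$, and $\la+y_1$ is not a weight of $V_\nu$. It follows that all the $s_\xi$ vanish at $(\la,y_1)$, and therefore on its $G$ orbit.

Let $Z$ be the union of the closures of the orbits containing a fixed point with sum $\nu$. By the inequality just proved, none of these orbits lies in the closure of another. Take $\xi\neq0$ of weight $-\nu$. By Proposition \ref{pschubert}, $s_\xi$ extends by zero to a section on $Z$. This section is a $B^-$ eigenvector of weight $-\nu$ and is non zero at $(x,y)$. It lifts to an eigenvector on $Y$ by Propositions \ref{pschubert} and \ref{pgood}.
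\end{proof}

Now let $\la,\mu,\nu\in\Om^+$ and put
$$
\Om(\la,\mu;\nu)=\Om_\la\cap(\nu-\Om_\mu).
$$
The stabilizer $\tW_\nu$ acts on this set. An element $f\in(F_\la\otimes F_\mu)_{(\nu)}$ is a function on $G/K\times G/K$, and by Lemma \ref{lsupport} we can write
$$
f(t_1o,t_2o)=\sum_{x\in\Om(\la,\mu;\nu)}c_f(x)\,x(t_1)\,(\nu-x)(t_2)\qquad(t_1,t_2\in T).
$$

\begin{theorem}\label{trestriction}
The image of the linear map $f\mapsto c_f$ is the space of all $\tW_\nu$ invariant functions $\Om(\la,\mu;\nu)\to\field$. Moreover
$$
m_{\la,\mu}(f)=\Big(\sum_xc_f(x)\Big)f_\nu.
$$
\end{theorem}
\begin{proof}
The function $m_{\la,\mu}(f)$ is an eigenvector of weight $-\nu$ with value $f(o,o)$ at $o$. This gives the formula.

Let $w\in\tW_\nu$ be induced by $n\in K$ normalizing $T$. Then $n$ lies in the parabolic subgroup generated by $B^-$ and the root subgroups of the simple roots orthogonal to $\nu$. This subgroup acts by one and the same character on all $B^-$ eigenvectors of weight $-\nu$. Since $(nf_\nu)(o)=f_\nu(o)$, the character is trivial on $n$. So $nf=f$, and $c_f$ is invariant under $w$.

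We come to the surjectivity. Define the \emph{type} of $x\in\Om(\la,\mu;\nu)$ as the pair $(x^+,(\nu-x)^+)$, and order the types by $\leq_\si$ in each entry. Fix $x$, put $y=\nu-x$, and let $(\la',\mu')$ be the type of $x$. Let $s\in(V_{\la'}^*\otimes V_{\mu'}^*)_{(\nu)}$ be given by Lemma \ref{lprv} for the point $(x,y)$. The map $F_{\la'}\otimes F_{\mu'}\to V_{\la'}^*\otimes V_{\mu'}^*$ is surjective and its kernel has a good filtration. Hence $s$ lifts to
$$
f\in(F_{\la'}\otimes F_{\mu'})_{(\nu)}\subset(F_\la\otimes F_\mu)_{(\nu)}.
$$
By Lemma \ref{lsupport}, $c_f$ is supported on points of type at most $(\la',\mu')$, and $c_f(x)\neq0$.

Suppose that $x'$ has type exactly $(\la',\mu')$ and $c_f(x')\neq0$, and put $y'=\nu-x'$. By the two lemmas, $(x',y')$ is $W$ conjugate to $(x,y)$. Choose $w,w'\in\tW$ such that $w(x+\epsilon y)$ and $w'(x'+\epsilon y')$ are dominant for all small $\epsilon>0$. These vectors are $W$ conjugate and dominant for $\De$, hence equal. So $wx=w'x'$ and $wy=w'y'$, which shows that $x'\in\tW_\nu x$.

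Therefore $c_f$ is a non zero multiple of the characteristic function of $\tW_\nu x$, plus an invariant function supported on points of smaller type. By induction on the type, the characteristic function of every orbit is in the image.
\end{proof}

\begin{corollary}\label{ccriterion}
For $\la,\mu\in\Om^+$ the following are equivalent:\\
\emph{1)} the pair $(\la,\mu)$ is good;\\
\emph{2)} for each dominant $\nu\in\Om_{\la+\mu}$, the group $\tW_\nu$ has an orbit of cardinality prime to $p$ in $\Om(\la,\mu;\nu)$;\\
\emph{3)} for each dominant $\nu\in\Om_{\la+\mu}$, every $p$-subgroup of $\tW_\nu$ has a fixed point in $\Om(\la,\mu;\nu)$.
\end{corollary}
\begin{proof}
An invariant function with non zero sum exists if and only if some orbit has cardinality prime to $p$. So 1) and 2) are equivalent by Theorem \ref{trestriction} and Corollary \ref{cgood}. A $p$-group has a fixed point in any set of cardinality prime to $p$, and the orbit of a point fixed by a Sylow $p$-subgroup has cardinality prime to $p$. This gives the equivalence with 3).
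\end{proof}

For $I\subset\tDe$ and $x\in E$, let $x_I$ be the orthogonal projection of $x$ on $\R I$. If $I$ is of type $\mathsf{A}_{q-1}$, the congruence \eqref{eadm} says precisely that $\la_I\in\Z I$. The obstructions we shall meet all come from the following lemma.

\begin{lemma}\label{lbad}
Let $q>1$ be a power of $p$, let $I\subset\tDe$ be of type $\mathsf{A}_{q-1}$ and let $\la,\mu\in\Om^+$. If $(\la+\mu)_I\in\Z I$ and $\la_I\notin\Z I$, then $(\la,\mu)$ is not good.
\end{lemma}
\begin{proof}
The vector $(\la+\mu)_I$ is dominant for $I$, so it lies in $\N I$. Hence $\nu=\la+\mu-(\la+\mu)_I$ is a dominant element of $\Om_{\la+\mu}$. It is fixed by a Coxeter element $w$ of the parabolic subgroup $\tW_I$, and $w$ has order $q$.

Let $x\in\Om(\la,\mu;\nu)$. The vectors $\la-x$ and $\mu-(\nu-x)$ lie in $\N\tDe$ and their sum lies in $\N I$, so $\la-x\in\N I$. If $w$ fixed $x$ we would have $x_I=0$, hence $\la_I=\la-x\in\Z I$. So 3) of Corollary \ref{ccriterion} fails.
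\end{proof}

As a first application we find the characteristics in which every pair is good.

\begin{corollary}\label{cnef}
All pairs of weights in $\Om^+$ are good if and only if the Dynkin diagram of $\tPhi$ has no subdiagram of type $\mathsf{A}_{p-1}$.
\end{corollary}
\begin{proof}
If there is such a subdiagram, with end nodes $a$ and $b$, then Lemma \ref{lbad} applies to $(\tom_a,\tom_b)$.

Assume that there is none. The criterion can be checked on each irreducible component, so let $\tPhi$ be irreducible. The set $\Om_\la$ is the set of weights of the simple module of highest weight $\la$ for the complex Lie algebra with base $\tDe$. As in the proof of Theorem 2.7 in \cite{CM1}, the Cartan projection gives $\Om_{\la+\mu}\subset\Om_\la+\Om_\mu$. So $\Om(\la,\mu;\nu)$ is not empty for $\nu\in\Om_{\la+\mu}$.

By the list of the orders of the Weyl groups, $p$ does not divide $|\tW|$, unless $p=3$ and the type is $\mathsf{G}_2$. In that case either $|\tW_\nu|\leq2$, or $\nu=0$ and $0$ is a fixed point in $\Om(\la,\mu;0)$.
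\end{proof}

\section{The Projective Normality}\label{snormal}

In this section $p$ is any odd prime, and we produce the fixed points required by Corollary \ref{ccriterion} when $\lb_\mu$ is ample. For a subgroup $S$ of $\tW$, the set $\Pi_\la^S$ of $S$ fixed points of $\Pi_\la$ is a polytope. The first lemma shows that admissibility makes it a lattice polytope.

\begin{lemma}\label{lvertices}
If $\la\in\Om^+$ is admissible and $S\subset\tW$ is a $p$-subgroup, then all the vertices of $\Pi_\la^S$ lie in $\la+R$.
\end{lemma}
\begin{proof}
Let $a$ be a vertex and let $\Gamma$ be the face of $\Pi_\la$ containing $a$ in its relative interior. Then $S$ stabilizes $\Gamma$. We use the standard description of the faces of a weight polytope. After conjugating by $\tW$, the face $\Gamma$ is the convex hull of $\tW_I\la$ and has direction $\R I$, for some $I\subset\tDe$. Its barycentre is $\la-\la_I$. Its stabilizer is generated by $\tW_I$ and by the simple reflections in roots orthogonal to both $I$ and $\la$. In particular $S$ acts on $\R I$ through $\tW_I$.

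Since $a$ is a vertex of $\Pi_\la^S$, the group $S$ has no non zero fixed vector in $\R I$. So $a=\la-\la_I$, and we must show that $\la_J\in\Z J$ for each connected component $J$ of $I$.

We have $\sum_{w\in S}w\la_J=0$, whence
$$
|S|\,\la_J=\sum_{w\in S}(\la_J-w\la_J)\in\Z J.
$$
So we are done unless $p$ divides the index of $\Z J$ in the weight lattice of $J$. As $p$ is odd, two cases remain.

Suppose that $J$ is of type $\mathsf{A}_{q-1}$. A group of permutations of $q$ letters with no fixed vector in $\R J$ is transitive. Hence $q$ is a power of $p$, and $\la_J\in\Z J$ by \eqref{eadm}.

Suppose that $J$ is of type $\mathsf{E}_6$ and $p=3$. The congruences for the subdiagrams of type $\mathsf{A}_2$ say that all the coefficients of $\la$ on $J$ are congruent modulo $3$. So $\la_J$ is an integral multiple of the half sum of the positive roots of $J$, plus three times a weight. In type $\mathsf{E}_6$ both terms lie in the root lattice.
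\end{proof}

The second lemma is where ampleness is used. The polytope of an ample weight has the zonotope $\Pi_{\trho}$ as a Minkowski summand, and this summand absorbs the error made in passing to a lattice point. The underlying observation is the one behind the normality of lattice zonotopes: every translate of a full dimensional lattice parallelepiped contains a lattice point.

\begin{lemma}\label{lround}
Let $\la\in\Om^+$ and $\mu\in\trho+\Om^+$. Let $S$ be a subgroup of $\tW$ such that all the vertices of $\Pi_\la^S$ lie in $\la+R$. If $\nu\in\Om_{\la+\mu}$ is fixed by $S$, then $S$ has a fixed point in $\Om_\la\cap(\nu-\Om_\mu)$.
\end{lemma}
\begin{proof}
Let $\pi:E\to E^S$ be the average over $S$, so that $\pi(\Pi_\eta)=\Pi_\eta^S$ for all $\eta\in\Om^+$. Recall that $\Pi_{\eta+\eta'}=\Pi_\eta+\Pi_{\eta'}$ for dominant $\eta,\eta'$, and that
$$
\Pi_{\trho}=\sum_{\al\in\Psi^+}\left[-\tfrac12\al,\tfrac12\al\right].
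$$
Let $O$ be an orbit of $S$ in $\Psi$. If $O=-O$, then $\pi$ vanishes on $O$. Otherwise $O\cup-O$ contains $|O|$ positive roots. The projections of their segments add up to $[-\frac12v,\frac12v]$, where $v=\sum_{\al\in O}\al$. Hence
$$
\Pi_{\trho}^S=\sum_{j=1}^N\left[-\tfrac12v_j,\tfrac12v_j\right]
$$
for some $v_1,\ldots,v_N\in R\cap E^S$, and each non zero $\pi(\al)$ with $\al\in\Psi$ is proportional to some $v_j$. Each face of $\Pi_\la^S$ is the image under $\pi$ of a face of $\Pi_\la$, and the direction of the latter is spanned by roots. So the direction of each face of $\Pi_\la^S$ is spanned by some of the $v_j$.

We have $\nu\in\Pi_\la^S+\Pi_{\trho}^S+\Pi_{\mu-\trho}^S$. So there is $b\in\Pi_{\mu-\trho}^S$ such that the zonotope
$$
C=\nu-b-\Pi_{\trho}^S
$$
meets $\Pi_\la^S$. Among the faces of $\Pi_\la^S$ that meet $C$, the whole polytope included, choose a minimal one $\Gamma$. Pick a point
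$$
a=\nu-b-\sum_jt_jv_j\in\Gamma,\qquad|t_j|\leq\tfrac12.
$$
Let $C'\subset C$ be the set obtained by letting $t_j$ vary in $[-\frac12,\frac12]$ for those $j$ such that $v_j$ is parallel to $\Gamma$, the other $t_j$ being kept fixed. Then $C'$ is a convex subset of the affine span of $\Gamma$ and contains $a$. By minimality it does not meet the relative boundary of $\Gamma$. Hence $C'\subset\Gamma$.

Choose among the $v_j$ a basis of the direction of $\Gamma$, and let $x_0$ be a vertex of $\Gamma$. The set $C'$ contains a translate of the parallelepiped spanned by this basis. So it contains a point $x$ such that $x-x_0$ is an integral combination of the basis. Then $x$ lies in $\Pi_\la^S$ and in $\la+R$. Moreover $x\in C$ gives
$$
\nu-x\in b+\Pi_{\trho}\subset\Pi_\mu,
$$
and $\nu-x\in\mu+R$. Thus $x$ is the required fixed point.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{tmain}
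Let $X$ be a complete symmetric variety in characteristic $p>2$ and let $\la\in\Om^+$. The following are equivalent:\\
\emph{1)} $\la$ is admissible;\\
\emph{2)} for every $\mu\in\Om$ with $\lb_\mu$ ample, the multiplication
$$
H^0(X,\lb_\la)\otimes H^0(X,\lb_\mu)\longrightarrow H^0(X,\lb_{\la+\mu})
$$
is surjective and its kernel has a good filtration.
\end{theorem}
\begin{proof}
Assume 1). Let $\nu\in\Om_{\la+\mu}$ be dominant and let $S$ be a $p$-subgroup of $\tW_\nu$. By Lemmas \ref{lvertices} and \ref{lround}, $S$ has a fixed point in $\Om(\la,\mu;\nu)$. So $(\la,\mu)$ is good by Corollary \ref{ccriterion}.

Conversely, assume that \eqref{eadm} fails for a subdiagram $I$ of type $\mathsf{A}_{q-1}$, and put $\mu=(q-1)\la+q\trho$. Then $\lb_\mu$ is ample and $(\la+\mu)_I=q(\la+\trho)_I\in\Z I$. By Lemma \ref{lbad} the pair $(\la,\mu)$ is not good.
\end{proof}

We apply this to the rings $A_\la=\bigoplus_{n\geq0}H^0(X,\lb_{n\la})$.

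\begin{corollary}\label{cnormal}
Let $\la\in\Om$ be such that $\lb_\la$ is ample.\\
\emph{1)} If $\la$ is admissible, then $A_\la$ is generated in degree one. The complete linear system of $\lb_\la$ embeds $X$ as a projectively normal and arithmetically Cohen--Macaulay variety.\\
\emph{2)} This applies to $\la=n\trho$, for every $n\geq1$, every $X$ and every odd $p$.\\
\emph{3)} For arbitrary $\la$, let $q\geq1$ be the largest power of $p$ not exceeding $\ell+1$. Then \emph{1)} applies to $q\la$, and $A_\la$ is generated in degrees at most $q$.
\end{corollary}
\begin{proof}
For 1), apply Theorem \ref{tmain} with $\mu=n\la$ for all $n\geq1$. It shows that $A_\la$ is generated in degree one. So $\lb_\la$ is very ample and $A_\la$ is the homogeneous coordinate ring of the embedding. This ring is normal because $X$ is smooth.

It is Cohen--Macaulay if $H^i(X,\lb_{n\la})=0$ for $0<i<\dim X$ and all $n\in\Z$. For $n\geq0$ this is 4) of Proposition \ref{pds}. For $n<0$ it is the Kodaira vanishing theorem for smooth Frobenius split varieties (Theorem 1.2.9 in \cite{BK}).

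For 2), the left hand side of \eqref{eadm} is $nq(q-1)/2$, which is divisible by $q$ since $q$ is odd.

For 3), every modulus occurring in \eqref{eadm} is a power of $p$ not exceeding $\ell+1$, so it divides $q$. Thus $q\la$ is admissible, and $m_{q\la,n\la}$ is surjective for all $n\geq1$.
\end{proof}

We close with a remark on characteristic zero. The proof of Theorem \ref{trestriction} is valid there without change, and the cardinality of any orbit is invertible. So $m_{\la,\mu}$ is surjective as soon as the sets $\Om(\la,\mu;\nu)$ are not empty, which is the combinatorial fact behind Theorem 2.7 in \cite{CM1}. For spherical line bundles this recovers the theorem of \cite{CM2}, without the classification of low triples used there.

\end{document}
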